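\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\fa{{\mathfrak a}}
\def\fl{{\mathfrak l}}
\def\fd{{\mathfrak d}}
\def\bmu{{\boldsymbol\mu}}
\def\Tr{\mathrm{Tr}}
\def\ord{\mathrm{ord}}
\def\lcm{\mathrm{lcm}}

\title[$p$-adic $L$-values in cyclotomic towers]{$p$-adic $L$-values in cyclotomic towers are units for most primes $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

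\begin{document}

\begin{abstract}
Conjectures of Gras and Schneider concern the values $L_p(k,\chi\omega^{1-k})$ of Kubota--Leopoldt $L$-functions for a fixed Dirichlet character $\chi$ and a varying prime $p$. We prove a density form of these conjectures along cyclotomic $\Z_\ell$-towers, for every $k\ge1$. Outside a set of primes $p$ of upper density $O(\ell^{-cn})$, these values are $p$-adic units for all characters above the $n$th layer simultaneously. This is a version of Washington's theorem which is uniform in $p$. We give applications to $p$-rational fields and to Wieferich primes for units. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper $k\ge1$ is a fixed integer. Let $\chi$ be a non-trivial primitive Dirichlet character of conductor $f$ with $\chi(-1)=(-1)^{k-1}$. Let $p>k+2$ be a prime not dividing $f$ and let $\omega$ be the Teichm\"uller character modulo $p$. The generalized Bernoulli number $B_{p-k,\chi}$ is $p$-integral. For every embedding of $\Q(\chi)$ into $\overline\Q_p$ and every integer $s$ one has
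\begin{equation}\label{kummer}
L_p(s,\chi\omega^{1-k})\equiv-\frac{B_{p-k,\chi}}{p-k}\pmod p,
\end{equation}
see \cite[Theorem 5.11 and Corollary 5.13]{Wa97}. We call $p$ \emph{$k$-irregular for $\chi$} if some prime ideal of $\Q(\chi)$ above $p$ divides $B_{p-k,\chi}$.

Irregular primes in this sense are expected to be rare. Gras \cite{Gr16} conjectures that a number field is $p$-rational for all but finitely many $p$. For real abelian fields this says that each even $\chi$ has only finitely many $1$-irregular primes. For $k\ge2$, Schneider's conjecture \cite{Sc79} predicts that $L_p(k,\chi\omega^{1-k})\ne0$, and by \eqref{kummer} this holds whenever $p$ is not $k$-irregular. These are problems of Wieferich type, because the number whose divisibility by $p$ is in question changes with $p$. For $k=1$ the $abc$ conjecture has been used to produce $\gg\log X$ good primes up to $X$, by Silverman \cite{Si88} for Wieferich's original problem and by Maire and Rougnant \cite{MR20} for the $p$-rationality of real quadratic fields.

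Much more is known when $p$ is fixed and $\chi$ moves in a tower. Let $\ell$ be a prime and $f_0$ a positive integer prime to $\ell$. We denote by $E_n=E_n(k,\ell,f_0)$ the set of primes $p>k+2$, $p\nmid\ell f_0$, which are $k$-irregular for at least one primitive character $\chi$ with $\chi(-1)=(-1)^{k-1}$ and conductor $f_0\ell^m$, $m\ge n$. Thus $E_1\supset E_2\supset\cdots$. Washington's theorem, combined with the case $s=0$ of \eqref{kummer}, gives the following.

\begin{theorem}[\cite{Wa78}, see also \cite{Si87}]\label{washington}
The intersection of the sets $E_n$ is empty.
\end{theorem}

Here Washington's theorem is applied to the characters $\chi\omega^{-k}$, whose conductors are divisible by $p$. The layer from which on it applies therefore grows with $p$, and it gives no bound for the density of any one set $E_n$. The first main result of this paper is such a bound.

\begin{theorem}\label{tower}
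Put $d=\varphi(\ell-1)$. There is a constant $C$, depending only on $k,\ell,f_0$, such that for all $n\ge1$ the set $E_n$ has upper density at most $C\,\ell^{-n/(100d^2)}$ in the set of primes.
\end{theorem}

So for every $k$ and every $\varepsilon>0$ there is an $n$ and a set of primes of lower density at least $1-\varepsilon$ on which $L_p(k,\chi\omega^{1-k})$ is a unit for all $\chi$ above the $n$th layer at once. If $n(p)$ is any function tending to infinity, then $p\notin E_{n(p)}$ for a set of primes of density one. We do not know of an earlier result which gives a density close to one even for a single pair $(k,\chi)$. There are density theorems of Horie \cite{Ho05} for $p$-class groups in $\Z_\ell$-towers. In that setting each layer has a class number which does not depend on $p$, and so excludes only finitely many primes. In our setting the difficulty is already present for a single layer.

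In Section \ref{sec:rational} we deduce that, for most $p$, the $p$-rationality of one high layer of a $\Z_\ell$-tower implies that of all later layers, and that units from high layers are non-Wieferich at most primes. Our second main result concerns fields for which we can control all characters.

\begin{theorem}\label{prime-degree}
For every even $w\ge2$ there is a number $q_0(w)$ with the following property. Suppose that $q\ge q_0(w)$ and $\ell=wq+1$ are both prime. Then the cyclic field of degree $q$ and conductor $\ell$ is $p$-rational for a set of primes $p$ of positive lower density.
\end{theorem}

For $w=2$ these are the fields $\Q(\zeta_\ell)^+$ with $\ell$ a large safe prime.

Our results fall short of the conjectures of Gras and Schneider in two ways. For a fixed character we obtain an exceptional set of small density, not a finite or empty one. We also obtain nothing for the lowest layers of a tower, and in particular nothing for $\zeta_p(k)$. As for Theorem \ref{prime-degree}, the number $q_0(w)$ is effective, but we have not computed it, and we do not prove that there are infinitely many pairs $(q,\ell)$.

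Both theorems follow from Theorem \ref{main}, which says that a short linear relation between values of $B_{p-k}(t)$ modulo $p$ can hold on a fine grid of rational points only for few $p$. The reason is that such a relation turns a combination of partial sums of Hurwitz series, which does not depend on $p$ and has small height, into a function that is periodic modulo $p$. We combine these periodicities for many $p$ by means of an auxiliary polynomial. The use of Siegel's lemma and extrapolation for sequences that are periodic modulo many primes goes back to Perelli and Zannier \cite{PZ84}. The zero estimate in Section \ref{sec:zero} is of the kind that is standard in transcendence theory, and rests on Abramov's criterion \cite{Ab71} for rational summability. The passage from one character to a short relation, in Section \ref{sec:towers}, is the trace argument of Washington and Sinnott.

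\section{Partial sums of Hurwitz series}\label{sec:sums}
For a prime $p>k+2$ we put
\[
b_p(t)=\frac{B_{p-k}(t)-B_{p-k}}{p-k}.
\]
By the theorem of von Staudt and Clausen this polynomial has coefficients in $\Z_{(p)}$. It satisfies
\begin{equation}\label{b-properties}
b_p(t+1)-b_p(t)=t^{p-1-k},\qquad b_p(1-t)=(-1)^{k-1}b_p(t).
\end{equation}
For a non-trivial primitive character $\chi$ of conductor $f$ we have
\begin{equation}\label{B-chi}
B_{p-k,\chi}=(p-k)f^{p-k-1}\sum_{a=1}^{f-1}\chi(a)\,b_p(a/f).
\end{equation}

For $e\in\Z$ define the rational function
\[
\delta_e(t)=\sum_{0\le i<e}\frac1{(t+i)^k}\quad(e\ge0),\qquad
\delta_e(t)=-\sum_{e\le i<0}\frac1{(t+i)^k}\quad(e<0).
\]
If $t\in\Z_{(p)}$ and none of the denominators is divisible by $p$, then \eqref{b-properties} gives
\begin{equation}\label{b-shift}
b_p(t+e)-b_p(t)\equiv\delta_e(t)\pmod p.
\end{equation}
For $t\in\Q\setminus\Z$ with integer part $\lfloor t\rfloor$ and fractional part $\{t\}$ we put
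\[
R(t)=\delta_{\lfloor t\rfloor}(\{t\}).
\]
Then $R(t+e)=R(t)+\delta_e(t)$. If $N$ is an integer with $|t|\le N$, then $R(t)$ is a sum of at most $N$ terms $\pm(t-u)^{-k}$ with $u\in\Z$, $|u|\le N$.

\begin{lemma}\label{denominators}
Let $t\in\frac1f\Z\setminus\Z$ and $|t|\le N$. Let $D$ be the least common multiple of the integers $f(t-u)$ with $u\in\Z$, $|u|\le N$. Then $D\le(3f^2)^{4N}$, and for every prime $p>k+2$ not dividing $fD$ we have
\[
R(t)\equiv b_p(t)-b_p(\{t\})\pmod p.
\]
\end{lemma}

\begin{proof}
The congruence is a case of \eqref{b-shift}. The numbers $|f(t-u)|$ lie in two progressions of the form $\{a+fi:0\le i<n\}$ with $0<a<f$ and $n=2N$. It suffices to show that the least common multiple $L$ of such a progression is at most $(3f^2)^n$. After dividing by $\gcd(a,f)$ we may assume that $a$ and $f$ are coprime.

Let $\Pi$ be the product of the terms, so that $\Pi\le f^nn!$. Let $q\nmid f$ be a prime. At least $\lfloor n/q^e\rfloor$ terms are divisible by $q^e$, and at least one term is if $e\le\ord_qL$. Hence
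\[
\ord_q\Pi\ge\ord_q(n!)+\ord_qL-\ord_q\lcm(1,\ldots,n).
\]
The primes dividing $f$ do not divide $L$, and they contribute a factor at most $f^n$ to $n!$. Therefore $L\le f^{2n}\lcm(1,\ldots,n)$. Finally $\lcm(1,\ldots,n)\le3^n$ by \cite{Ha72}.
\end{proof}

We now fix a dimension $d\ge1$ and a constant $C_0\ge1$. We write $|\cdot|$ for the maximum norm on $\R^d$ and for the associated norm on matrices. Until the end of Section \ref{sec:main}, constants implied by $\ll$ and $O$ depend only on $k,d,C_0$. The group of $M$th roots of unity is denoted by $\bmu_M$.

\begin{definition}[{\bf system}]\label{system}
A \emph{system of size $M$} consists of $J\le M$ affine forms
\[
\lambda_j(x)=a_j\cdot x+\gamma_j,\qquad a_j\in\Z^d,\quad 0<|a_j|\le C_0,\quad\gamma_j\in\Q\cap[0,1),
\]
and coefficients $c_j\in\bmu_M$, where $j=1,\ldots,J$ and $J\ge1$. We require that for $j>1$ no hyperplane $\{\lambda_j=u\}$, $u\in\Z$, coincides with a hyperplane $\{\lambda_1=u'\}$, $u'\in\Z$.
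\end{definition}

\begin{definition}[{\bf grid}]\label{grid}
Let a system be given, let $f\ge2$ be an integer and $0<\mu\le1$. A \emph{grid of level $f$ and mesh $\mu$} is the set of points $x(i)=x_0+Ai$, $i\in\Z^d$, where $x_0\in\Q^d$ and $A\in GL_d(\Q)$ satisfy the following conditions.
\begin{itemize}
\item[(a)] $|x_0|\le1$, $|A|\le C_0\mu$ and $|A^{-1}|\le C_0/\mu$.
\item[(b)] $A^{-1}$, $fA$, $fx_0$ and all $f\gamma_j$ are integral.
\item[(c)] No $\lambda_j$ takes an integer value at a point of the grid.
\end{itemize}
\end{definition}

By (b) a grid is invariant under translation by $\Z^d$. Also $|A|\ge1/f$, so that
\begin{equation}\label{mesh-level}
\log(1/\mu)\ll\log f.
\end{equation}
The object that we study is the function
\[
g(x)=\sum_{j=1}^Jc_jR(\lambda_j(x))
\]
on the grid. It takes its values in $\Q(\bmu_M)$.

\section{A zero estimate}\label{sec:zero}
In this section we show that $g$ does not satisfy a polynomial equation of low degree on a large part of the grid. Choose $v$, equal to plus or minus a standard basis vector, such that $a_1\cdot v>0$. For $h\ge1$ put
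\[
\rho_h(x)=\sum_{j=1}^Jc_j\,\delta_{h\,a_j\cdot v}(\lambda_j(x))\in\C(x).
\]
Then $g(x+hv)=g(x)+\rho_h(x)$ on the grid, and $\rho_{h+1}(x)=\rho_1(x)+\rho_h(x+v)$.

\begin{lemma}\label{not-summable}
For $h\ge1$ there is no $u\in\C(x)$ with $u(x+hv)-u(x)=\rho_h(x)$.
\end{lemma}

\begin{proof}
Put $e=h\,a_1\cdot v$ and consider the hyperplanes $Z_n=\{\lambda_1+ne=0\}$, $n\in\Z$. The term $j=1$ of $\rho_h$ has a pole along $Z_0$ and along no other $Z_n$. By Definition \ref{system} the other terms have no pole along any $Z_n$. So $\rho_h$ has a pole along exactly one $Z_n$.

The function $u(x+hv)$ has a pole along $Z_{n+1}$ if and only if $u$ has one along $Z_n$. If $u$ has no pole along any $Z_n$, then neither has $u(x+hv)-u(x)$. Otherwise let $n_1$ and $n_2$ be the smallest and the largest index of a pole of $u$. Then $u(x+hv)-u(x)$ has poles along both $Z_{n_1}$ and $Z_{n_2+1}$. In neither case can it equal $\rho_h$.
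\end{proof}

\begin{proposition}\label{zero-estimate}
Let $P\in\C[x,Y]$ be non-zero, of total degree at most $L$ in $x$ and of degree less than $r$ in $Y$. Suppose that $P(x,g(x))=0$ for all $x=x(i)$ with $i\in\{0,\ldots,T-1\}^d$. Then
\[
T\ll rL+r^3M+r/\mu.
\]
\end{proposition}

\begin{proof}
If $P$ does not involve $Y$, then $T\le L$. So we assume that it does. Let $\tau$ be the automorphism of $\C(x)[Y]$ given by $(\tau Q)(x,Y)=Q(x+v,Y+\rho_1(x))$. Then $(\tau^hQ)(x,Y)=Q(x+hv,Y+\rho_h(x))$, and on the grid we have
\begin{equation}\label{shifted}
(\tau^hP)(x,g(x))=P(x+hv,g(x+hv)).
\end{equation}

We claim that $P,\tau P,\ldots,\tau^rP$ have no common factor in $\C(x)[Y]$. Suppose that $Q=Y^n+u(x)Y^{n-1}+\cdots$ is a common irreducible factor. Then $Q,\tau^{-1}Q,\ldots,\tau^{-r}Q$ are monic irreducible factors of $P$, so two of them coincide. Thus $\tau^hQ=Q$ for some $h\ge1$. The coefficients of $Y^{n-1}$ give $u(x+hv)+n\rho_h(x)=u(x)$, which contradicts Lemma \ref{not-summable}.

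It follows that a general $\C$-linear combination $P^*$ of $\tau P,\ldots,\tau^rP$ is coprime to $P$ in $\C(x)[Y]$. Let $E$ be the product of the polynomials $(\lambda_j+i)^k$ with $j\le J$ and $|i|\le rC_0$. Then $\deg E\ll rM$, and $E\rho_h$ is a polynomial of degree at most $\deg E$ for $h\le r$. Hence $E^rP^*\in\C[x,Y]$ has degree at most $L+r\deg E$ in $x$. The resultant $W\in\C[x]$ of $P$ and $E^rP^*$ with respect to $Y$ is non-zero, and $\deg W\ll rL+r^3M$.

We have $x(i)+hv=x(i+hA^{-1}v)$, where $A^{-1}v$ is an integer vector of norm at most $C_0/\mu$. By \eqref{shifted}, the polynomial $i\mapsto W(x(i))$ vanishes on a box in $\Z^d$ with at least $T-rC_0/\mu$ points on each side. Therefore $T-rC_0/\mu\le\deg W$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{definition}\label{degenerate}
Let a system of size $M$ and a grid of level $f$ be given. A prime $p>k+2$, $p\nmid f$, is called \emph{degenerate} if there is a prime ideal $\fp$ of $\Z[\bmu_M]$ above $p$ such that
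\[
\sum_{j=1}^Jc_j\,b_p(\{\lambda_j(x)\})\equiv0\pmod\fp
\]
for all points $x$ of the grid.
\end{definition}

\begin{theorem}\label{main}
For every system of size $M$ there is a number $X_0$ with the following property. For every grid of level $f$ and mesh $\mu$, and every integer $X\ge X_0$,
\[
\sum_{\substack{X<p\le2X\\ p\ \mathrm{degenerate}}}\log p\ \ll\ M^7\mu^{1/(10d)}(\log f)\,X.
\]
\end{theorem}

The number $X_0$ does not depend on the grid. This will allow us to treat infinitely many layers of a tower at once.

\begin{proof}
We divide the proof into four steps. The first one deals with very fine grids.

{\bf Step 1}. If $X\ge X_0$ and $\mu<X^{-2}$, then there are no degenerate primes in $(X,2X]$.

Fix an open cube $U\subset\R^d$ on which no $\lambda_j$ takes an integer value, and let $n_j$ be the value of $\lfloor\lambda_j\rfloor$ on $U$. Put
\[
\rho(x)=\sum_jc_j\,\delta_{a_j\cdot v}(\lambda_j(x)-n_j).
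\]
This rational function is non-zero, because the poles of the term $j=1$ are not poles of the other terms. Let $\Pi$ be the product of all denominators $(\lambda_j-n_j+i)^k$ that occur in it. Then $\Pi\rho$ is a polynomial, and $\Pi^2\rho$ is a non-zero polynomial which depends neither on $p$ nor on the grid.

Let $p\in(X,2X]$ be degenerate. Every point of $\R^d$ is within distance $|A|$ of the grid, and $(p+1)|A|\le3C_0/X$. So if $X_0$ is large, there is an $i_1\in\Z^d$ such that $U$ contains the points $x(i_1+i)$ with $i\in\{0,\ldots,p-1\}^d$. By Definition \ref{grid}(b) we have $A\in GL_d(\Z_{(p)})$ and $x_0\in\Z_{(p)}^d$. Hence these points represent all of $\F_p^d$. It follows that the polynomial $\sum_jc_jb_p(\lambda_j(x)-n_j)$ vanishes modulo $\fp$ at every point of $\F_p^d$. Subtract its values at $x+v$ and at $x$ and use \eqref{b-shift}. We find that $\Pi^2\rho$ vanishes modulo $\fp$ at every point of $\F_p^d$. For a fixed non-zero polynomial this is impossible when $p$ is large.

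{\bf Step 2}. Choice of parameters.

From now on $\mu\ge X^{-2}$. Put
\[
\varepsilon=\mu^{1/(10d)},\qquad I=\lceil\varepsilon X\rceil,\qquad r=\lceil2M(2/\varepsilon)^d\rceil,\qquad T=\lceil C_1r^3M\mu^{-1/2}X\rceil.
\]
We have $\varepsilon X\ge\mu^{1/2}X\ge1$, so that $I\le2\varepsilon X$, and also $I\le X$. Moreover $1/\mu\le\mu^{-1/2}X$. Hence we can choose $C_1\ge2$, depending only on $k,d,C_0$, such that $T$ exceeds the bound of Proposition \ref{zero-estimate} with $L=dI$. Consider the boxes
\[
B_0=\{0,\ldots,2X-1\}^d\ \subset\ B=\{0,\ldots,T-1\}^d.
\]
Since $\mu T\ge1$, there is a positive integer $N\ll\mu T\ll r^3M\mu^{1/2}X$ such that $|\lambda_j(x(i))|\le N$ for all $j$ and all $i\in B$. From $r^4\ll M^4\mu^{-2/5}$ we get
\begin{equation}\label{rMN}
rMN\ll M^6\mu^{1/10}X\le M^6\varepsilon X.
\end{equation}
We abbreviate $H=M^6\varepsilon X\log f$.

For $i\in B$ write $g_i=g(x(i))$, and let $D_i$ be the least common multiple of the non-zero integers $f(\lambda_j(x(i))-u)$ with $j\le J$ and $|u|\le N$. Lemma \ref{denominators} gives $\log D_i\ll MN\log f$, so $r\log D_i\ll H$ by \eqref{rMN}. The number $D_i^kg_i$ is a combination of elements of $\bmu_M$ with integer coefficients, the sum of whose absolute values is at most $MNf^kD_i^k$.

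For $\nu\in\{0,\ldots,I-1\}^d$ put $\binom i\nu=\binom{i_1}{\nu_1}\cdots\binom{i_d}{\nu_d}$. On $B$ this is an integer of size at most $(3T/I)^{dI}$. By \eqref{mesh-level} we have $\log(3T/I)\ll\log(Mf)$, so this bound is $\exp(O(H))$. We conclude that each of the numbers
\begin{equation}\label{entries}
D_i^{kr}\binom i\nu g_i^h,\qquad i\in B,\quad\nu\in\{0,\ldots,I-1\}^d,\quad0\le h<r,
\end{equation}
can be written as $\sum_{\zeta\in\bmu_M}n_\zeta\zeta$ with $n_\zeta\in\Z$ and $\sum|n_\zeta|\le\exp(O(H))$. We fix one such expression for each of them. Note also that $\log(rI^d)\ll H$.

{\bf Step 3}. There is a non-zero polynomial
\[
P(i,Y)=\sum_{\nu}\sum_{h<r}p_{\nu,h}\binom i\nu Y^h,\qquad p_{\nu,h}\in\Z,\quad|p_{\nu,h}|\le\exp(O(H)),
\]
such that $P(i,g_i)=0$ for all $i\in B_0$.

Expand $D_i^{kr}P(i,g_i)$ by means of the chosen expressions for \eqref{entries}, and require that the coefficient of each $\zeta\in\bmu_M$ vanishes. This gives $M(2X)^d$ linear equations, with integer coefficients bounded by some $G=\exp(O(H))$. The number of unknowns is $rI^d\ge2M(2X)^d$. By Siegel's lemma there is a non-zero integer solution bounded by $rI^dG$.

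{\bf Step 4}. Extrapolation.

As a polynomial in $x=x_0+Ai$, the polynomial $P$ has total degree at most $dI$. By Proposition \ref{zero-estimate} and the choice of $T$, there is an $i\in B$ for which
\[
\xi=D_i^{kr}P(i,g_i)\ne0.
\]
This is an algebraic integer in $\Q(\bmu_M)$, and all its conjugates are bounded by $\exp(O(H))$. So its norm satisfies $\log|\mathrm{N}\xi|\ll MH$.

Let $p\in(X,2X]$ be a degenerate prime which does not divide $D_i$, and let $\fp$ be as in Definition \ref{degenerate}. Choose $i'\in B_0$ with $i'\equiv i\pmod p$. Then $\lambda_j(x(i'))\equiv\lambda_j(x(i))\pmod p$ for all $j$, and so $p\nmid D_{i'}$. By Lemma \ref{denominators} and the degeneracy of $p$,
\[
g_i\equiv\sum_jc_j\,b_p(\lambda_j(x(i)))\equiv\sum_jc_j\,b_p(\lambda_j(x(i')))\equiv g_{i'}\pmod\fp.
\]
Since $I\le X<p$, the polynomials $\binom i\nu$ have $p$-integral coefficients. Hence $P(i,g_i)\equiv P(i',g_{i'})=0\pmod\fp$, and $p$ divides $\mathrm{N}\xi$.

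We have shown that every degenerate prime in $(X,2X]$ divides the non-zero integer $D_i\,\mathrm{N}\xi$. The sum in the theorem is therefore $\ll MH$, as asserted.
\end{proof}

\begin{remark}\label{density}
Suppose that a set $S$ of primes satisfies $\sum_{p\in S,\,X<p\le2X}\log p\le\delta X$ for all large integers $X$. Summing over powers of $2$ and using the prime number theorem, we see that $S$ has upper density at most $2\delta$. In particular the degenerate primes of a given grid have upper density $\ll M^7\mu^{1/(10d)}\log f$.
\end{remark}

\section{A simple example}
Take $k=d=1$ and $m\ge3$. Consider the system $\lambda_1=x$, $\lambda_2=x+\frac12$, $c_1=1$, $c_2=-1$ of size $2$, and the grid $x(i)=(1+2i)/2^m$ of level $2^m$ and mesh $2^{1-m}$.

Let $a$ and $u$ be odd numbers between $0$ and $2^m$ such that $a+up\equiv0\pmod{2^m}$. Then $a/2^m$ is congruent modulo $p$ to the integer $(a+up)/2^m$. So \eqref{b-properties} gives
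\[
b_p(a/2^m)\equiv\sum_{0<j<up/2^m}\frac1j\pmod p.
\]
Adding $2^{m-1}$ to $a$ amounts to adding $2^{m-1}$ to $u$, modulo $2^m$. Thus Remark \ref{density} takes the following form.

\begin{corollary}
The primes $p$ such that
\[
\sum_{up/2^m<j<up/2^m+p/2}\frac1j\equiv0\pmod p\qquad\text{for all odd }u\text{ with }0<u<2^{m-1}
\]
have upper density $O(m\,2^{-m/10})$.
\end{corollary}

By \eqref{B-chi} and orthogonality of characters, these congruences say that $p$ divides $B_{p-1,\chi}$ for \emph{all} even primitive characters of conductor $2^m$. In the next section we shall see that a single character already produces a relation of the same kind.

\section{Cyclotomic towers}\label{sec:towers}
We first construct the grids that we need. Let $w$ be even, $F=\Q(\bmu_w)$ and $d=\varphi(w)$. Let $\cO$ be the ring of integers of $F$ and $\fd$ its different. Fix a $\Z$-basis $\beta_1,\ldots,\beta_d$ of $\cO$ and identify $F$ with $\Q^d$ by $x\mapsto(\Tr(x\beta_1),\ldots,\Tr(x\beta_d))$. Then $\fd^{-1}$ becomes $\Z^d$. For $\eta\in\bmu_w$ the linear form $\Tr(x\eta)$ has integer coefficients. The forms belonging to $\eta$ and $\eta'$ are proportional only if $\eta'=\pm\eta$. We fix a set $\Omega\ni1$ of representatives of $\bmu_w/\{\pm1\}$.

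\begin{lemma}\label{ideal-lattice}
Let $\iota:\cO\to\Z/Q\Z$ be a surjective ring homomorphism with kernel $\fa$, and put $\Lambda(\fa)=\fa^{-1}\fd^{-1}$.
\begin{itemize}
\item[(i)] For every $x\in\Lambda(\fa)$ there is a $y\in\Z/Q\Z$ such that $\Tr(x\beta)\equiv y\,\iota(\beta)/Q\pmod\Z$ for all $\beta\in\cO$. Every $y$ occurs in this way.
\item[(ii)] $\Lambda(\fa)=A\Z^d$, where $A^{-1}$ and $QA$ are integral, $|A|\le C_0Q^{-1/d}$ and $|A^{-1}|\le C_0Q^{1/d}$. Here $C_0$ depends only on $w$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace pairing identifies $F/\fd^{-1}$ with $\mathrm{Hom}(\cO,\Q/\Z)$, and $\Lambda(\fa)/\fd^{-1}$ with the homomorphisms that vanish on $\fa$. This proves (i). It also shows that $\Z^d\subset\Lambda(\fa)\subset Q^{-1}\Z^d$ and that $\Lambda(\fa)$ has covolume $1/Q$.

A non-zero element of $\Lambda(\fa)$ has field norm $\gg1/Q$ in absolute value, and hence length $\gg Q^{-1/d}$. For a reduced basis the product of the lengths is $\ll1/Q$. So each vector of such a basis has length $\ll Q^{-1/d}$. The bound for $A^{-1}$ follows from Cramer's rule.
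\end{proof}

We enlarge $C_0$ so that it also bounds the coefficients of the forms $2\Tr(x\eta)$.

Now let $\ell$ and $f_0$ be as in the introduction. Put $w=\ell-1$ and $\ell^*=\ell$ if $\ell$ is odd, and $w=2$, $\ell^*=4$ if $\ell=2$. In both cases $d=\varphi(\ell-1)$. We fix an embedding $\cO\subset\Z_\ell$, so that $\Z_\ell^\times=\bmu_w\times(1+\ell^*\Z_\ell)$. With $\fl=\cO\cap\ell\Z_\ell$ we have $\cO/\fl^m=\Z/\ell^m\Z$. Elements of $\Q_\ell/\Z_\ell$ are regarded as elements of $\Q/\Z$.

Let $s\ge2$ and $m\ge2s$ be integers, and put $M=w\,\varphi(f_0)\,\ell^s$. Consider the forms
\begin{equation}\label{forms}
\lambda_{\eta,t,z}(x)=\Tr(x\eta)+\Bigl\{\frac{\eta t}{\ell^s}+\frac z{f_0}\Bigr\},\qquad\eta\in\Omega,\quad t\in\Z/\ell^s\Z,\quad z\in(\Z/f_0\Z)^\times.
\end{equation}
Two of them either have non-proportional linear parts, or have the same linear part and different constant terms in $[0,1)$. So they satisfy the requirement of Definition \ref{system}.

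A primitive character of conductor $f_0\ell^m$ factors as $\chi=\chi_0\chi_\ell$, with factors of conductor $f_0$ and $\ell^m$. We attach to it the coefficients
\begin{equation}\label{coefficients}
c_{\eta,t,z}=\chi_\ell(\eta)\,\chi_\ell(1+\ell^{m-s}t)\,\chi_0(z).
\end{equation}
Since $m\ge2s$, the middle factor is an additive character of $t\in\Z/\ell^s\Z$. Hence \eqref{forms} and \eqref{coefficients} form a system of size $M$. For fixed $s$, \emph{at most $M$ different systems arise when $m$ and $\chi$ vary}.

By Lemma \ref{ideal-lattice} there is an $x_0\in\Lambda(\fl^m)$ with $|x_0|\le1$ and $\Tr(x_0\beta)\equiv\beta/\ell^m\pmod\Z$ for all $\beta\in\cO$. Put
\[
G_m=x_0+\Lambda(\fl^{m-s}).
\]
For every $x\in G_m$ there is a $y\equiv1\pmod{\ell^s}$ with $\Tr(x\beta)\equiv y\beta/\ell^m$ for all $\beta$. Then
\begin{equation}\label{on-grid}
\lambda_{\eta,t,z}(x)\equiv\frac{y\eta(1+\ell^{m-s}t)}{\ell^m}+\frac z{f_0}\pmod\Z,
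\end{equation}
and this is not an integer. So $G_m$ is a grid of level $f_0\ell^m$ and mesh $\ell^{-(m-s)/d}$.

Finally, put $e=\varphi(4\ell w\varphi(f_0))$.

\begin{proposition}\label{trace}
Let $\chi$ be primitive of conductor $f_0\ell^m$ with $\chi(-1)=(-1)^{k-1}$. Let $p$ be $k$-irregular for $\chi$. Suppose that $p\nmid w\varphi(f_0)$ and $p^e\not\equiv1\pmod{\ell^{s+1}}$. Then $p$ is degenerate for the system \eqref{forms}, \eqref{coefficients} and the grid $G_m$.
\end{proposition}

\begin{proof}
For a character $\theta$ modulo $\ell^m$ put
\[
S(\theta)=\sum_{u\in(\Z/\ell^m\Z)^\times}\ \sum_{z\in(\Z/f_0\Z)^\times}\theta(u)\chi_0(z)\,b_p\Bigl(\Bigl\{\frac u{\ell^m}+\frac z{f_0}\Bigr\}\Bigr).
\]
By \eqref{B-chi} and the Chinese remainder theorem, $B_{p-k,\chi}$ is the product of $S(\chi_\ell)$ and a unit at $p$. So $S(\chi_\ell)\equiv0\pmod\fP$ for some prime $\fP$ above $p$ of the field $\Q(\bmu_{M\ell^m})$.

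The values of $b_p$ in this sum lie in $\Z_{(p)}$, and $\chi_0^{p^e}=\chi_0$. Hence $S(\theta)^{p^e}\equiv S(\theta^{p^e})\pmod\fP$. Let $\psi$ be the character which is trivial on $\bmu_w$ and agrees with $\chi_\ell$ on $1+\ell^*\Z_\ell$. Since $p^e\equiv1\pmod w$, we have $\chi_\ell^{p^{ei}}=\chi_\ell\,\psi^{p^{ei}-1}$ for all $i\ge0$. We also have $p^e\equiv1\pmod{\ell^*}$ and $p^e\not\equiv1\pmod{\ell^{s+1}}$. So the powers of $p^e$ modulo $\ell^m$ include all classes that are $1$ modulo $\ell^s$. We conclude that
\[
S(\chi_\ell\,\psi^{\ell^sh})\equiv0\pmod\fP\qquad\text{for all }h\in\Z.
\]

Let $y\equiv1\pmod{\ell^s}$. Multiply the last congruence by $\psi(y)^{-\ell^sh}$, sum over $h$ modulo $\ell^m$ and divide by $\ell^m$. What remains is the part of $S(\chi_\ell)$ in which $\psi(u/y)^{\ell^s}=1$. Since $\chi$ is primitive, $\psi$ is faithful on the cyclic group $(1+\ell^*\Z_\ell)/(1+\ell^m\Z_\ell)$. So the remaining $u$ are the classes $y\eta(1+\ell^{m-s}t)$ with $\eta\in\bmu_w$ and $t\in\Z/\ell^s\Z$.

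By \eqref{b-properties} and the parity of $\chi$, the terms belonging to $(u,z)$ and $(-u,-z)$ are equal. We may therefore restrict to $\eta\in\Omega$. After division by $2\chi_\ell(y)$ we obtain
\[
\sum_{\eta,t,z}c_{\eta,t,z}\,b_p\Bigl(\Bigl\{\frac{y\eta(1+\ell^{m-s}t)}{\ell^m}+\frac z{f_0}\Bigr\}\Bigr)\equiv0\pmod\fP.
\]
In view of \eqref{on-grid}, this is the congruence of Definition \ref{degenerate} with $\fp=\fP\cap\Z[\bmu_M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Implied constants may now depend on $k,\ell,f_0$. Take $s=\lfloor n/(100d^2)\rfloor$. We may assume that $s\ge2$, since for smaller $n$ the theorem holds with a large enough $C$. By Dirichlet's theorem, the primes with $p^e\equiv1\pmod{\ell^{s+1}}$ have density $\ll\ell^{-s}\ll\ell^{-n/(100d^2)}$.

Let $S$ be the set of the remaining primes in $E_n$ that do not divide $w\varphi(f_0)$. By Proposition \ref{trace}, each $p\in S$ is degenerate for one of at most $M$ systems and one of the grids $G_m$ with $m\ge n$. Let $X$ exceed the numbers $X_0$ of these finitely many systems. Theorem \ref{main} then applies to all $m$ at once, and gives
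\[
\frac1X\sum_{\substack{p\in S\\X<p\le2X}}\log p\ \ll\ M^8\sum_{m\ge n}m\,\ell^{-(m-s)/(10d^2)}\ \ll\ n\,\ell^{\,8s-(n-s)/(10d^2)}.
\]
The last exponent is at most $(0.08-0.1+0.001)n/d^2=-0.019\,n/d^2$. So the right hand side is $\ll\ell^{-n/(100d^2)}$, and the theorem follows from Remark \ref{density}.
\end{proof}

\section{$p$-rational fields and Wieferich primes}\label{sec:rational}
In this section $k=1$. Let $K$ be a real abelian field. Denote by $\cT_p(K)$ the torsion subgroup of the Galois group of the maximal abelian pro-$p$ extension of $K$ that is unramified outside $p$. Leopoldt's conjecture holds for $K$ by Brumer's theorem \cite[Corollary 5.32]{Wa97}. So $K$ is \emph{$p$-rational} if and only if $\cT_p(K)$ is trivial. Let $p$ be odd and unramified in $K$. Coates' formula for the order of $\cT_p(K)$ in \cite[Appendix]{Co77}, combined with Leopoldt's class number formula \cite[Theorem 5.24]{Wa97}, reads
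\begin{equation}\label{coates}
\ord_p\#\cT_p(K)=\sum_{\chi\ne1}\ord_pL_p(1,\chi),
\end{equation}
where $\chi$ runs over the non-trivial characters of $K$.

Let $K_n$ be the compositum of $K$ with the layer of degree $\ell^n$ of the cyclotomic $\Z_\ell$-extension of $\Q$, and put $d=\varphi(\ell-1)$.

\begin{corollary}\label{rational-tower}
For every $n$ there is a set of primes $S_n$, of upper density $O_{K,\ell}(\ell^{-n/(100d^2)})$, with the following properties.
\begin{itemize}
\item[(i)] If $p\notin S_n$, then $\#\cT_p(K_m)=\#\cT_p(K_n)$ for all $m\ge n$. In particular, if $K_n$ is $p$-rational, then so are all later layers.
\item[(ii)] Let $u$ be a unit of some $K_m$, $m>n$, of which no positive power lies in $K_n$. Then for all but finitely many $p\notin S_n$ there is a prime $\fp$ of $K_m$ above $p$ such that $u^{\mathrm N\fp-1}\not\equiv1\pmod{\fp^2}$.
\end{itemize}
\end{corollary}

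\begin{proof}
Write the conductor of $K$ as $f_1\ell^a$ with $\ell\nmid f_1$. We may assume that $n>a$. Let $S_n$ consist of the primes dividing $6\ell f_1$ and of the sets $E_n(1,\ell,f_0)$ with $f_0\mid f_1$. Theorem \ref{tower} gives the bound for its density. A character $\chi$ of $K_m$ which is not a character of $K_n$ is even, and has conductor $f_0\ell^{m'}$ with $f_0\mid f_1$ and $m'\ge n$. By \eqref{kummer}, $L_p(1,\chi)$ is a unit for $p\notin S_n$. So (i) follows from \eqref{coates}.

For (ii), let $V$ be the tensor product of $\overline\Q$ with the unit group of a cyclotomic field containing $K_m$. The image of $u$ in $V$ is not fixed by $\mathrm{Gal}(K_m/K_n)$. Hence there is a character $\chi$ as above, of conductor $f$ say, such that
\[
u_\chi=\sum_{\sigma\in\mathrm{Gal}(K_m/\Q)}\overline\chi(\sigma)\otimes\sigma u\ne0.
\]
By Dirichlet's unit theorem the $\chi$-eigenspace of $V$ has dimension one. Therefore
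\[
\sum_{c\in(\Z/f\Z)^\times}\overline\chi(c)\otimes\frac{1-\zeta_f^c}{1-\zeta_f}=\kappa\,u_\chi
\]
for some $\kappa\in\overline\Q$, which does not depend on $p$.

Let $p\notin S_n$ be such that $\kappa$ is integral at $p$, and fix an embedding of $\overline\Q$ into $\overline\Q_p$. Suppose that $u^{\mathrm N\fp-1}\equiv1\pmod{\fp^2}$ for all $\fp$ above $p$. Then $p^2$ divides $\log_p\sigma u$ for all $\sigma$, and so it divides $\sum_c\overline\chi(c)\log_p(1-\zeta_f^c)$. By \cite[Theorem 5.18]{Wa97} we have
\[
L_p(1,\chi)=-\Bigl(1-\frac{\chi(p)}p\Bigr)\frac{\tau(\chi)}f\sum_c\overline\chi(c)\log_p(1-\zeta_f^c),
\]
where $\tau(\chi)$ is the Gauss sum. So $p$ divides $L_p(1,\chi)$, a contradiction.
\end{proof}

It remains to treat fields of prime conductor.

\begin{proposition}\label{prime-conductor}
Let $w$ be even, $d=\varphi(w)$, and let $\ell\equiv1\pmod w$ be a prime. Let $K$ be the subfield of $\Q(\zeta_\ell)$ of degree $(\ell-1)/w$. The primes $p$ for which none of the numbers $L_p(1,\chi)$, with $\chi\ne1$ a character of $K$, is a unit have upper density $O_w(\ell^{-1/(10d^2)}\log\ell)$.
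\end{proposition}

\begin{proof}
We use the notation from the beginning of Section \ref{sec:towers}. Let $\iota:\cO\to\F_\ell$ be a ring homomorphism and $\fl$ its kernel. The characters of $K$ are those of $\F_\ell^\times/\iota(\bmu_w)$. For $y\in\F_\ell$ put
\[
\Phi(y)=\sum_{\eta\in\bmu_w}b_p\Bigl(\Bigl\{\frac{y\,\iota(\eta)}\ell\Bigr\}\Bigr),\qquad
\Psi(y)=\sum_{\eta\in\bmu_w}b_p\Bigl(\Bigl\{\frac{y\,\iota(\eta)}\ell+\frac12\Bigr\}\Bigr).
\]
Let $p>\ell$ be a prime as in the statement. By \eqref{kummer}, \eqref{B-chi} and orthogonality of characters, $\Phi$ is constant modulo $p$ on $\F_\ell^\times$. The duplication formula for Bernoulli polynomials gives
\[
b_p(\{t+\tfrac12\})=2^{2-p}\,b_p(\{2t\})-b_p(\{t\})+b_p(\tfrac12).
\]
So $\Psi$ is also constant modulo $p$ on $\F_\ell^\times$. Hence $\Psi(y)\equiv\Psi(2y)\pmod p$ for all $y\in\F_\ell$, including $y=0$.

Consider the forms $\Tr(x\eta)+\frac12$ with coefficient $1$ and $2\Tr(x\eta)+\frac12$ with coefficient $-1$, where $\eta\in\Omega$. With $\lambda_1=\Tr(x)+\frac12$ they form a system of size $w$. Indeed, the only other form with a proportional linear part is $2\Tr(x)+\frac12$, and it is never an integer when $\lambda_1$ is. Since $\ell$ is odd, Lemma \ref{ideal-lattice} shows that $\Lambda(\fl)$ is a grid of level $2\ell$ and mesh $\ell^{-1/d}$. At a point of this grid, the sum in Definition \ref{degenerate} equals $\frac12(\Psi(y)-\Psi(2y))$ for some $y$, by Lemma \ref{ideal-lattice}(i) and \eqref{b-properties}. So $p$ is degenerate, and we apply Remark \ref{density}.
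\end{proof}

\begin{proof}[Proof of Theorem \ref{prime-degree}]
The field in question is the field $K$ of Proposition \ref{prime-conductor}, and its degree $q$ is prime. Let $p>\ell$ be a prime which is a primitive root modulo $q$. Then the non-trivial characters of $K$ are conjugate over $\Q_p$. So either all the numbers $L_p(1,\chi)$ are units or none of them is. In the first case $K$ is $p$-rational by \eqref{coates}. By Proposition \ref{prime-conductor}, the primes $p$ for which $K$ is $p$-rational therefore have lower density at least
\[
\frac{\varphi(q-1)}{q-1}-O_w\bigl(\ell^{-1/(10d^2)}\log\ell\bigr).
\]
Since $\varphi(q-1)/(q-1)\gg1/\log\log q$, this is positive when $q$ is large in terms of $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab71} S.~A.~Abramov, \emph{On the summation of rational functions}, USSR Comput. Math. Math. Phys. 11 (1971), 324--330.

\bibitem{Co77} J.~Coates, \emph{$p$-adic $L$-functions and Iwasawa's theory}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 269--353.

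\bibitem{Gr16} G.~Gras, \emph{Les $\theta$-r\'egulateurs locaux d'un nombre alg\'ebrique: conjectures $p$-adiques}, Canad. J. Math. 68 (2016), 571--624.

\bibitem{Ha72} D.~Hanson, \emph{On the product of the primes}, Canad. Math. Bull. 15 (1972), 33--37.

\bibitem{Ho05} K.~Horie, \emph{The ideal class group of the basic $\Z_p$-extension over an imaginary quadratic field}, Tohoku Math. J. 57 (2005), 375--394.

\bibitem{MR20} C.~Maire, M.~Rougnant, \emph{A note on $p$-rational fields and the abc-conjecture}, Proc. Amer. Math. Soc. 148 (2020), 3263--3271.

\bibitem{PZ84} A.~Perelli, U.~Zannier, \emph{On recurrent mod $p$ sequences}, J. reine angew. Math. 348 (1984), 135--146.

\bibitem{Sc79} P.~Schneider, \emph{\"Uber gewisse Galoiskohomologiegruppen}, Math. Z. 168 (1979), 181--205.

\bibitem{Si88} J.~H.~Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory 30 (1988), 226--237.

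\bibitem{Si87} W.~Sinnott, \emph{On a theorem of L.~Washington}, Ast\'erisque 147--148 (1987), 209--224.

\bibitem{Wa78} L.~C.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. 49 (1978), 87--97.

\bibitem{Wa97} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd edition, Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
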